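\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}: }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Periodic ground states and polynomial Lagrangians for damped equations of the Li\'enard type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{We determine when a periodic orbit of an analytic equation $\ddot x+h(x)\dot x^2+f(x)\dot x+g(x)=0$ with simple equilibria is the ground state of a time independent Lagrangian. This happens exactly when the centre condition of Cherkas holds over the whole orbit, and the Hamiltonian is then necessarily branched. The damping need not vanish or obey the Chiellini condition. Using the Loewner equation, we show that the same condition characterizes the limits of equations whose Lagrangian is a polynomial in the velocity. A change of the damping that is exponentially small in $n$ gives a Lagrangian of degree at most $n$ whose only ground state is periodic. No rate faster than exponential holds in general. The least degree of a Lagrangian with damping and a periodic ground state is six.}
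\end{abstract}

\section{Introduction}

Shapere and Wilczek \cite{SW1} found time independent Lagrangians, quartic in the velocity, whose energy is least on a moving solution. Such a classical time crystal cannot have a smooth canonical Hamiltonian, since a minimum of the latter is a rest point. Its Hamiltonian is instead a branched function of the momentum. Hamiltonians of this kind are studied in \cite{HTZ,SW2,CZ}.

Zhao, Xu and Yu \cite{ZXY} obtained moving ground states for conservative Newtonian systems by squaring the Hamiltonian. Ghose-Choudhury and Guha \cite{GG} took up two special cases of
\begin{equation}\label{L}
\ddot x+h(x)\dot x^2+f(x)\dot x+g(x)=0 .
\end{equation}
For $h=0$ (the Li\'enard-I equation) they constructed branched Hamiltonians under the Chiellini condition $(g/f)'=-\ell(\ell+1)f$. For $f=0$ (the Li\'enard-II equation) they obtained time translation symmetry breaking from $H^2+E_0$, where $H$ is the Hamiltonian with position dependent mass.

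The later work \cite{GG2,BGZ,GB} on branched Li\'enard Hamiltonians also uses the Li\'enard-II structure or the Chiellini condition. The first excludes the damping term $f\dot x$. The second determines $g$ from $f$ up to two constants. Further integrable families are known from the theory of Abel equations and from Darboux theory \cite{GS,Dem}. These results describe special families, and we know of no earlier result on which equations they can approximate.

\smallskip

{\bf Motivation and result:} We ask which equations (\ref{L}) have a periodic ground state, and how much is lost by requiring, as in \cite{SW1}, that the Lagrangian be a polynomial in the velocity.

All coefficients are real analytic and $g\not\equiv0$. Analytic on a compact interval means analytic near it. We put
\begin{equation}\label{FG}
\mu=\exp\int h\,dx,\qquad F=\int\mu f\,dx,\qquad G=\int\mu^2g\,dx .
\end{equation}
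Let $J$ be an interval. A \emph{Lagrangian} for (\ref{L}) on $J\times\R$ is a $C^\infty$ function $L(x,v)$ such that the Jacobi last multiplier $M=L_{vv}$ is nonzero on a dense set and
\begin{equation}\label{EL}
\frac{d}{dt}L_v-L_x=M\,(\ddot x+h\dot x^2+f\dot x+g)
\end{equation}
identically. Its \emph{energy} is $E=vL_v-L$. A \emph{ground state} is an orbit of (\ref{L}) on which $E$ attains its minimum over $J\times\R$. If $L$ is a polynomial in $v$, its \emph{degree} is its degree in $v$.

\begin{theorem}\label{main}
Let $\cO$ be a nonconstant periodic orbit of (\ref{L}) with turning points $a<b$, and let the zeros of $g$ in $[a,b]$ be simple. The following are equivalent. In each statement $J$ is some compact interval containing $[a,b]$ in its interior.
\begin{itemize}
\item[(a)] The equation has a Lagrangian on $J\times\R$.
\item[(b)] It has a Lagrangian on $J\times\R$ whose energy is minimal exactly on $\cO$.
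\item[(c)] Every equilibrium $x_0\in[a,b]$ with $g'(x_0)>0$ is a centre.
\item[(d)] $F=\Phi\circ G$ on $J$, with $\Phi$ analytic on $G(J)$.
\item[(e)] $(h,f,g)$ is a $C^1(J)$ limit of the coefficients of analytic equations that have Lagrangians polynomial in $v$.
\item[(f)] There are $\rho\in(0,1)$ and, for all large $n$, analytic functions $f_n$ with
\[
\|f_n-f\|_{C^k(J)}\le C_k\,\rho^{\,n}\qquad(k=0,1,2,\dots)
\]
such that the equation with coefficients $h,f_n,g$ has a Lagrangian of degree at most $n$ whose energy is minimal exactly on one periodic orbit. This orbit has turning points $a$ and $b$.
\end{itemize}
The Hamiltonian of every Lagrangian as in (b) or (f) is multivalued.
\end{theorem}

The symmetry breaking of \cite{GG} is the case of constant $\Phi$. Condition (d) allows every damping of the form $f=\mu g\,\Phi'(G)$, with $\Phi$ an arbitrary analytic function. The main work lies in (f). We also prove that its rate cannot be replaced by one faster than every exponential (Theorem \ref{sharp}), and that the least degree possible with $f\not\equiv0$ is six (Proposition \ref{six}).

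The local form of (d) is the centre criterion of Cherkas \cite{Ch,Chr}, and the squaring of a first integral comes from \cite{ZXY,GG}. For (f) we read (\ref{L}) as a Loewner equation, with $-G$ as time and $F$ as driving function. That Loewner evolution along the real locus of a real rational function preserves rationality is known from Peltola and Wang \cite{PW} and from Alberts, Byun, Kang and Makarov \cite{ABKM}; see also \cite{Tsai}. We combine this idea with polynomial approximation of the slit.

\smallskip

Section 2 relates Lagrangians, first integrals and branching. Section 3 derives condition (d) and constructs a convex Lagrangian. Section 4 proves the approximation theorem and its sharpness. Section 5 completes the proof of Theorem \ref{main} and gives examples.

\section{The Li\'enard equation and branched Hamiltonians}

In the variable $y=\mu(x)\dot x+F(x)$, equation (\ref{L}) becomes
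\begin{equation}\label{sys}
\mu\dot x=y-F(x),\qquad \mu\dot y=-G'(x).
\end{equation}
A function of $(x,y)$ is therefore a first integral exactly when
\begin{equation}\label{FI}
(y-F)\,\partial_xE=G'\,\partial_yE .
\end{equation}
The following standard fact lets us work with first integrals alone.

\begin{lem}\label{inv}
A smooth function $E(x,v)$ on $J\times\R$ is the energy of a Lagrangian for (\ref{L}) if and only if it is a first integral that is constant on no open set. If $E$ is a polynomial in $v$, the Lagrangian may be taken to be a polynomial of the same degree.
\end{lem}

\begin{pf}
For any $L$ we have $E_v=vM$, and the left side of (\ref{EL}) is $M\ddot x+E_x$. So (\ref{EL}) says that $E_x=M(hv^2+fv+g)$. Multiplied by $v$, this is the statement that $E$ is a first integral. The two formulas for $E_v$ and $E_x$ show that $M$ vanishes on an open disc exactly when $E$ is constant there.

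Now let $E$ be a first integral. Then $gE_v=0$ at $v=0$, so $M=E_v/v$ is smooth. The function
\[
L(x,v)=-E(x,0)+\int_0^v(v-s)M(x,s)\,ds
\]
has $L_{vv}=M$ and $vL_v-L=E$, and it has the required degree.
\end{pf}

Branching cannot be avoided, as was observed in \cite{SW1}. We need this in the following form.

\begin{lem}\label{branch}
If $E(x_0,\cdot)$ has a strict local minimum at $v_0\ne0$, then near $(x_0,v_0)$ the energy is not a single valued function of $x$ and $p=L_v$.
\end{lem}

\begin{pf}
Fix $x=x_0$. Since $E_v=vp_v$ takes both signs near $v_0$, the momentum is not monotone there. So there are $v_1<v_2$ near $v_0$ with $p(v_1)=p(v_2)=p_*$ and $p\neq p_*$ between them. Then
\[
E(v_2)-E(v_1)=\int_{v_1}^{v_2}vp_v\,dv=\int_{v_1}^{v_2}(p_*-p)\,dv\ne0 .
\]
\end{pf}

\section{Hamiltonian aspects of the damped equation}

Let $g(x_0)=0<g'(x_0)$. We use two classical facts.
\begin{itemize}
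\item By the Poincar\'e--Lyapunov theory, the equilibrium either is a centre or attracts a whole neighbourhood in forward or in backward time.
\item By the criterion of Cherkas \cite{Ch,Chr} applied to (\ref{sys}), it is a centre if and only if $F$ is an analytic function of $G$ near $x_0$. Equivalently, $G(x)=G(x')$ implies $F(x)=F(x')$ for $x,x'$ near $x_0$.
\end{itemize}

\begin{lem}\label{nec}
Let $(h,f,g)$ be the $C^1(J)$ limit of the coefficients $(h_j,f_j,g_j)$ of analytic equations having Lagrangians on $J\times\R$. Then every interior equilibrium $x_0$ with $g'(x_0)>0$ is a centre.
\end{lem}

\begin{pf}
For large $j$ we have $g_j'>0$ on a fixed interval about $x_0$, and $g_j$ has a zero $x_j\to x_0$. If $x_j$ attracted a neighbourhood in either time direction, the energy would be constant there, contrary to Lemma \ref{inv}. So $x_j$ is a centre.

On the fixed interval $G_j$ has two inverse branches, both analytic above $G_j(x_j)$. Their compositions with $F_j$ agree near $G_j(x_j)$, hence wherever both are defined. Take all integrals in (\ref{FG}) from $x_0$ and let $j\to\infty$. We obtain the same agreement for $F$ and $G$, so $x_0$ is a centre.
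\end{pf}

Suppose now that $F=\Phi\circ G$. Call a smooth function $\cH(u,y)$ \emph{admissible for} $\Phi$ if
\begin{equation}\label{adm}
\cH_y=(y-\Phi(u))\,\cH_u,\qquad \cH_u>0,\qquad \cH\to+\infty\ \text{ as }|y|\to\infty .
\end{equation}
By (\ref{FI}),
\begin{equation}\label{H}
H(x,v)=\cH\bigl(G(x),\,\mu(x)v+F(x)\bigr)
\end{equation}
is then a first integral, and $H_v=\mu^2v\,\cH_u$. Hence:
\begin{itemize}
\item the Lagrangian with energy $H$ has $M=\mu^2\cH_u>0$, so its Hamiltonian is single valued;
\item $H(x,v)$ increases strictly from $H(x,0)$ to $+\infty$ as $v$ moves away from $0$ in either direction;
\item $H(x,0)$ is a strictly increasing function of $G(x)$, since $\frac{d}{du}\cH(u,\Phi(u))=\cH_u$.
\end{itemize}

\begin{lem}\label{convex}
Every $\Phi\in C_c^\infty(\R)$ has an admissible function on $\R^2$ with $\cH(u,\Phi(u))=u$.
\end{lem}

\begin{pf}
The solutions of $dU/dy=\Phi(U)-y$ exist for all $y$ and tend to $-\infty$ as $|y|\to\infty$. At every critical point $U''=-1$. So each solution has exactly one critical point $y_*$, a nondegenerate maximum.

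Let $\cH(u,y)$ be the maximum of the solution with $U(y)=u$. It is smooth by the implicit function theorem and constant along solutions, which is the equation in (\ref{adm}). It equals $u$ when $y=\Phi(u)$. Finally,
\[
\cH_u=\exp\int_y^{y_*}\Phi'(U(s))\,ds>0,\qquad
\cH\ge U(0)\ge u+\tfrac12y^2-|y|\max|\Phi| .
\]
\end{pf}

For $\Phi=0$ this gives $H=\frac12\mu^2v^2+G$, the Li\'enard-II Hamiltonian of \cite{GG}. The next lemma passes from the local criterion to a whole orbit, which may enclose several centres and saddles. Recall that a periodic orbit of (\ref{L}) consists of two graphs over $[a,b]$, with $v>0$ and $v<0$ over $(a,b)$, and that $g(a)<0<g(b)$.

\begin{lem}\label{glob}
Under the hypotheses of Theorem \ref{main}, (c) implies (d). Moreover $G<G(a)=G(b)$ on $(a,b)$.
\end{lem}

\begin{pf}
Let $x^*$ be the first point of $(a,b]$ at which $G=G(a)$, and put $x^*=b$ if there is none. Then $G\le G(a)$ on $[a,x^*]$. Call $s\in[a,x^*]$ good if $F=\Phi\circ G$ near $[a,s]$ with $\Phi$ analytic near $G([a,s])$. The point $a$ is good because $G'(a)\ne0$, and the good points form a relatively open interval. Let $s$ be its right end. The points before $s$ define one analytic function $\Phi$ near $G([a,s))$.

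If $G(s)\in G([a,s))$, then $\Phi$ is analytic at $G(s)$, and $F=\Phi\circ G$ holds near $s$ by the identity theorem. Otherwise $G>G(s)$ on $[a,s)$. Since the zeros of $g$ are simple, either $g(s)<0$ or $g(s)=0<g'(s)$. By the inverse function theorem in the first case, and by (c) in the second, $F$ is an analytic function of $G$ near $s$. This function agrees with $\Phi$ just above $G(s)$, so it continues $\Phi$. In all cases $s$ is good, and therefore $s=x^*$.

Cut $\Phi$ off outside a neighbourhood of $G([a,x^*])$ and form $H$ from Lemma \ref{convex}. On the upper half of $\cO$ over $[a,x^*]$ we have $H=H(a,0)=G(a)$. If $x^*<b$, the velocity at $x^*$ is positive, so $G(x^*)=H(x^*,0)<G(a)$, a contradiction. Hence $x^*=b$ and $G(b)=H(b,0)=G(a)$.
\end{pf}

\section{Polynomial Lagrangians and the Loewner equation}

\begin{theorem}\label{dense}
Let $\Phi$ be analytic on a compact interval $I$. There are $\rho\in(0,1)$ and, for all large $m$, analytic functions $\Phi_m$ on $I$ with
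\[
\|\Phi_m-\Phi\|_{C^k(I)}\le C_k\,\rho^{\,m}\qquad(k=0,1,2,\dots)
\]
such that $\Phi_m$ has an admissible function on $I\times\R$ which is a polynomial in $y$ of degree at most $4m+2$, with analytic coefficients.
\end{theorem}

On a compact interval without equilibria, $F$ is automatically an analytic function of $G$. On such an interval, therefore, \emph{every} equation (\ref{L}) is an exponentially fast limit of equations with strictly convex polynomial Lagrangians.

Choose $u^*$ slightly larger than $\max I$, and put $\tau=u^*-u$ and $\lambda(\tau)=\Phi(u^*-\tau)$. Then $\lambda$ is analytic on an interval $[0,T]$ that contains $u^*-I$ in its interior. The equation in (\ref{adm}) says that $\cH$ is constant along the solutions of
\begin{equation}\label{Loe}
\frac{dy}{d\tau}=\frac1{y-\lambda(\tau)} .
\end{equation}
For $y$ in the upper half-plane $\HH$ this is the chordal Loewner equation.

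A \emph{slit} is a simple curve $\gamma:[0,T]\to\C$ with $\gamma(0)\in\R$ and $\gamma(0,T]\subset\HH$. We call a map \emph{symmetric} if it commutes with complex conjugation. We use the following facts from \cite[Sections 3.4, 4.1, 4.6]{Law}.
\begin{itemize}
\item[(L1)] For a slit there is a unique conformal map $\varphi_\tau:\HH\setminus\gamma(0,\tau]\to\HH$ with $\varphi_\tau(z)=z+\kappa(\tau)/z+O(z^{-2})$ at infinity. Its inverse is continuous up to $\R$, and $|\varphi_\tau(z)-z|\le3\max|\gamma-\gamma(0)|$. The driving function $\lambda(\tau)=\varphi_\tau(\gamma(\tau))$ is continuous. If $\kappa\in C^1$, then $\partial_\tau\varphi_\tau=\kappa'/(\varphi_\tau-\lambda)$.
\item[(L2)] For continuous $\lambda$, the time $\tau$ map of (\ref{Loe}) sends the set of points of $\HH$ whose solutions exist beyond time $\tau$ conformally onto $\HH$. It has the above expansion with $\kappa(\tau)=\tau$.
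\item[(L3)] Let $\kappa(\tau)=\tau$. Let $\chi$ be symmetric and conformal near $\gamma\cup\bar\gamma$, with $\chi'(\gamma(0))>0$, and mark the data of the slit $\chi\circ\gamma$ by a tilde. Then $\chi_\tau=\tilde\varphi_\tau\circ\chi\circ\varphi_\tau^{-1}$ extends holomorphically to $\lambda(\tau)$, the function $\tilde\kappa$ is $C^1$, and
\[
\tilde\lambda(\tau)=\chi_\tau(\lambda(\tau)),\qquad \tilde\kappa'(\tau)=\chi_\tau'(\lambda(\tau))^2 .
\]
\end{itemize}

\subsection{Analytic slits and their perturbations}

The regularity of slits and driving functions is studied in \cite{EE,Wong,LT}. We need analyticity at the foot of the slit and a Lipschitz estimate, so we include the proofs.

\begin{lem}\label{slit}
Let $\lambda$ be analytic on $[0,T]$. Then the flow of (\ref{Loe}) is the family $\varphi_\tau$ of a slit $\gamma$. There is a symmetric conformal map $\eta$, defined on an open rectangle containing $i[-\sqrt T,\sqrt T]$, with $\eta'(0)>0$ and $\gamma(\tau)=\eta(i\sqrt\tau)$.
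\end{lem}

\begin{pf}
The holomorphic vector field $\partial_y+(y-\lambda(\tau))\partial_\tau$ is transverse to the curve $y=\lambda(\tau)$. Near this curve it has a holomorphic first integral $\Theta$ with $\Theta(\tau,\lambda(\tau))=\tau$. On the curve $\Theta_y=0$, $\Theta_\tau=1$ and $\Theta_{yy}=-1$. Hence $\Theta=\tau-\zeta^2$, where $\zeta=(y-\lambda(\tau))/\sqrt2+\cdots$ is holomorphic and real for real arguments. Write the inverse as $y=Y(\tau,\zeta)$, for $|\zeta|<\delta$.

A solution of (\ref{Loe}) in $\HH$ ceases to exist at time $\sigma$ exactly when it tends to $\lambda(\sigma)$. This means that $y=Y(\tau,i\sqrt{\sigma-\tau})$ for $\tau$ just below $\sigma$. Let $\varphi_\tau$ denote the flow. By (L2), exactly one initial point is lost at each time $\sigma\in(0,T]$, namely
\[
\gamma(\sigma)=\varphi_\tau^{-1}\bigl(Y(\tau,i\sqrt{\sigma-\tau})\bigr),\qquad 0\le\tau<\sigma<\tau+\delta^2 .
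\]
Different times give different points. The formula shows that $\gamma$ is analytic with $\gamma'\ne0$ on $(0,T]$, and that $\gamma(s^2)=Y(0,is)$ for small $s\ge0$.

Put $\eta(is)=\gamma(s^2)$ and $\eta(-is)=\overline{\gamma(s^2)}$ for $0\le s\le\sqrt T$. This map is analytic and injective on the segment, with nonzero derivative and $\eta'(0)=\sqrt2$. It therefore extends conformally to a thin rectangle.
\end{pf}

\begin{lem}\label{stab}
Let $\lambda,\gamma$ be as in Lemma \ref{slit}, and let $\Omega$ be an open neighbourhood of $\Sigma=\gamma\cup\bar\gamma$, invariant under conjugation. There are $\ep_0>0$ and constants $C_k$ with the following property. If $\chi$ is symmetric and holomorphic on $\Omega$ and $|\chi(z)-z|\le\ep\le\ep_0$, then $\chi\circ\gamma$ is a slit, $\tilde\lambda$ and $\tilde\kappa$ are analytic on $[0,T]$, and
\[
\|\tilde\lambda-\lambda\|_{C^k[0,T]}+\|\tilde\kappa-\tau\|_{C^k[0,T]}\le C_k\,\ep .
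\]
\end{lem}

\begin{pf}
Fix a real $\theta\in C_c^\infty(\Omega)$ with $\theta(\bar z)=\theta(z)$ and $\theta=1$ near $\Sigma$. Replace $\chi$ by $z+\theta\,(\chi-z)$. This map is $O(\ep)$ close to the identity in $C^1(\C)$. For small $\ep$ it is thus a symmetric diffeomorphism of $\C$ preserving $\HH$, and $\chi\circ\gamma$ is a slit. It is holomorphic outside the compact set $A=\operatorname{supp}\nabla\theta$, which is disjoint from $\Sigma$.

By reflection, $\varphi_\tau$ maps the complement of $\gamma[0,\tau]\cup\bar\gamma[0,\tau]$ conformally onto the complement of a real segment $I_\tau\ni\lambda(\tau)$. Extend $\tilde\varphi_\tau$ in the same way, and put $\chi_\tau=\tilde\varphi_\tau\circ\chi\circ\varphi_\tau^{-1}$. This map restricts to a homeomorphism of $\HH$ which is holomorphic and bounded near $I_\tau$. By reflection it extends holomorphically across $I_\tau$. Thus $\chi_\tau$ is smooth on $\C$, holomorphic outside $\varphi_\tau(A)$, and $\chi_\tau(y)-y\to0$ at infinity.

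The maps $\varphi_\tau$ depend continuously on $\tau$, locally uniformly off $\Sigma$. By compactness the sets $\varphi_\tau(A)$ are uniformly bounded, and there is $r>0$ with
\[
|\varphi_\tau'(z)|\ge r,\qquad|\varphi_\tau(z)-\lambda(\tau)|\ge4r\qquad(z\in A,\ 0\le\tau\le T).
\]
Also, $\tilde\varphi_\tau(z)-z$ is uniformly bounded by (L1), and $\chi(A)$ keeps a fixed distance from $\chi(\Sigma)$. Cauchy's estimate gives $|\tilde\varphi_\tau'|\le C$ on $\chi(A)$. By the chain rule $|\bar\partial\chi_\tau|\le C\ep$, and the Cauchy--Pompeiu formula gives
\begin{equation}\label{C0}
|\chi_\tau(y)-y|\le\frac1\pi\int_{\varphi_\tau(A)}\frac{|\bar\partial\chi_\tau(w)|}{|y-w|}\,d^2w\le C\ep\qquad(y\in\C).
\end{equation}

It follows that $e(\tau,w)=\chi_\tau(\lambda(\tau)+w)-\lambda(\tau)-w$ is holomorphic and $O(\ep)$ on $|w|<4r$. As in \cite{LSW}, differentiate $\chi_\tau\circ\varphi_\tau=\tilde\varphi_\tau\circ\chi$ in $\tau$, using (L1) and (L3). The result is
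\begin{equation}\label{pde}
\partial_\tau e=\lambda'(\tau)\,e_w+\frac{(1+e_w(\tau,0))^2}{w+e(\tau,w)-e(\tau,0)}-\frac{1+e_w}{w},
\end{equation}
at first for nonreal $w$. For small $\ep_0$ the Schwarz lemma gives $|e(\tau,w)-e(\tau,0)|\le|w|/2$. The two poles at $w=0$ cancel, so the right side is holomorphic in the disc. By Vitali's theorem $e$ is continuous in $\tau$, locally uniformly in $w$. The integrated form of (\ref{pde}) therefore holds on the whole disc.

Suppose that $\partial_\tau^je=O(\ep)$ for $j\le k$ on a disc of radius greater than $r$. Differentiate (\ref{pde}) $k$ times and estimate on a slightly smaller circle, still of radius greater than $r$. There the denominators are at least $r/2$ in modulus, Cauchy's estimates bound the $w$-derivatives, and the right side vanishes when $e=0$. So $\partial_\tau^{k+1}e=O(\ep)$ on this circle, and inside it by the maximum principle. Since
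\[
\tilde\lambda-\lambda=e(\tau,0),\qquad\tilde\kappa'=(1+e_w(\tau,0))^2,\qquad\tilde\kappa(0)=0,
\]
the estimates follow by induction.

For analyticity, let $B_s$ be the space of bounded holomorphic functions on $|w|<s$. For $r\le s'<s\le3r$, the right side of (\ref{pde}) maps a ball of fixed small radius in $B_s$ into $B_{s'}$. It is holomorphic in $(\tau,e)$ and vanishes at $e=0$. By the same estimate on a circle, it is Lipschitz in $e$ with constant $C/(s-s')$. Under these hypotheses the abstract Cauchy--Kovalevskaya theorem \cite{Nir,Nis} states that the local solution with given small data in $B_{3r}$ is unique and is holomorphic in $\tau$. We apply it at each point of $[0,T]$.
\end{pf}

\subsection{Proof of Theorem \ref{dense}}

\emph{Step 1: a nearby slit on which a polynomial is real.} Take $\gamma$ and $\eta$ from Lemma \ref{slit}, and put $\omega=\eta^{-1}$. Let $R$ be a closed rectangle in the domain of $\eta$, symmetric about $\R$, with $i[-\sqrt T,\sqrt T]$ in its interior. The function $\omega'$ has a symmetric holomorphic square root near the closed Jordan domain $\eta(R)$.

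By the Bernstein--Walsh theorem \cite{Wal}, a function holomorphic near a closed Jordan domain is approximated on it by polynomials of degree at most $m$ with error $O(\rho^m)$, for some $\rho\in(0,1)$. Let $U_m$ approximate $\sqrt{\omega'}$ in this way. After symmetrizing we may assume that its coefficients are real. Define
\[
W(z)=\int_{\lambda(0)}^z\bigl(U_m(s)^2+\rho^m\bigr)\,ds .
\]
This real polynomial has degree at most $2m+1$. It satisfies $W'>0$ on $\R$, and $W-\omega=O(\rho^m)$ on $\eta(R)$.

Thus $W\circ\eta$ is $O(\rho^m)$ close to the identity on $R$. By Rouch\'e's theorem, for large $m$ it has a symmetric inverse $\beta$, equally close to the identity, on a fixed smaller open rectangle $R'$ around the segment. On $\Omega=\eta(R')$ put $\chi=\eta\circ\beta\circ\omega$. Then $W\circ\chi=\omega$, and Lemma \ref{stab} applies with $\ep=O(\rho^m)$. Along the slit $\tilde\gamma=\chi\circ\gamma$,
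\begin{equation}\label{real}
W(\tilde\gamma(\tau))^2=\omega(\gamma(\tau))^2=-\tau .
\end{equation}

\emph{Step 2: the first integral.} For $y\in\HH$ put
\[
P(\tau,y)=W\bigl(\tilde\varphi_\tau^{-1}(y)\bigr)^2 .
\]
The boundary values of $\tilde\varphi_\tau^{-1}$ lie in $\R\cup\tilde\gamma$, where $W^2$ is real. By reflection $P(\tau,\cdot)$ is entire. Since $\tilde\varphi_\tau^{-1}(y)-y$ is bounded, $P(\tau,\cdot)$ is a real polynomial with the same leading term as $W^2$. In particular it tends to $+\infty$ at both ends of $\R$.

Its coefficients are analytic in $\tau$. Indeed it takes fixed values at the points $\tilde\varphi_\tau(z_j)$, for any $z_j\in\HH\setminus\tilde\gamma$, and these points solve an analytic differential equation, so Lagrange interpolation applies. Differentiating $P(\tau,\tilde\varphi_\tau(z))=W(z)^2$ gives
\begin{equation}\label{P}
(y-\tilde\lambda)\,P_\tau+\tilde\kappa'\,P_y=0 .
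\end{equation}

\emph{Step 3: $P_\tau<0$ on $[0,T]\times\R$.} On the curve $y=\tilde\lambda(\tau)$ we have $P_y=0$ by (\ref{P}) and $P=-\tau$ by (\ref{real}). Hence $P_\tau=-1$ there.

From a real point off the curve, follow the solution of $dy/d\tau=\tilde\kappa'/(y-\tilde\lambda)$ backwards. It moves in the direction of the curve and stays bounded. It may reach $\tau=0$ at a point $y\ne\tilde\lambda(0)$. There $P_y=2WW'\ne0$, because $\tilde\lambda(0)$ is the only real zero of $W$. Otherwise it comes arbitrarily close to the curve, where $P_\tau\ne0$, and so $P_y\neq0$ by (\ref{P}).

The flow preserves $P$ and acts by local diffeomorphisms in $y$. In both cases, therefore, $P_y\ne0$ at the starting point, and (\ref{P}) gives $P_\tau\ne0$ there. By connectedness $P_\tau<0$ everywhere.

\emph{Step 4.} For $u\in I$ and large $m$, define $\tau$ by $\tilde\kappa(\tau)=u^*-u$. Put $\Phi_m(u)=\tilde\lambda(\tau)$ and $\cH_m(u,y)=P(\tau,y)$. By Steps 2 and 3, $\cH_m$ is admissible for $\Phi_m$ and has degree at most $4m+2$. The analyticity of $\Phi_m$ and the bounds on $\Phi_m-\Phi$ follow from Lemma \ref{stab}. \hfill$\Box$

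\subsection{The exponential rate cannot be improved}

A polynomial Lagrangian forces the slit to be algebraic, and an algebraic curve of low degree cannot oscillate often. This gives a lower bound.

\begin{theorem}\label{sharp}
Let $\ep_n>0$ and $\ep_n^{1/n}\to0$. There is an equation $\ddot x+f(x)\dot x+x=0$ with a periodic orbit, with turning points $\pm\sqrt3$, that satisfies the conditions of Theorem \ref{main} and has the following property. For infinitely many $n$, no analytic equation $\ddot x+\hat f(x)\dot x+x=0$ with $|\hat f-f|\le\ep_n$ on $[-\sqrt3,\sqrt3]$ has a Lagrangian of degree at most $n$ over that interval.
\end{theorem}

\begin{pf}
\emph{Construction.} Fix a small $\delta\in(0,1)$. Put $n_1=1$ and $N_1=2$. For $k\ge2$ choose $n_k>n_{k-1}$ so large that
\begin{equation}\label{nk}
\ep_{n_k}<\tfrac14\,\delta\,14^{-N_k},\qquad\text{where } N_k=4n_kN_{k-1}.
\end{equation}
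This is possible because $\ep_n^{1/n}\to0$. The Chebyshev polynomials satisfy $|\mathsf T_N|\le7^N$ on $|z|\le3$. Hence
\[
\xi=\delta\sum_{k\ge1}14^{-N_k}\,\mathsf T_{N_k}
\]
and its partial sums $\xi_k$ are even and bounded by $\delta$ on that disc.

Apply Lemma \ref{stab} to $\lambda=0$, $T=2$, $\gamma(\tau)=i\sqrt{2\tau}$ and $\chi(z)=z+\xi(iz)$. Let $\gamma_1$ be the slit $\{\xi(s)+is:0\le s\le2\}$, reparametrized so that $\kappa(\tau)=\tau$. If $\delta$ is small enough, independently of the $N_k$, its driving function $\lambda_1$ is analytic on $[0,3/2]$ with $|\lambda_1'|\le1/4$, and the part $s\le1$ lies in $\gamma_1[0,1]$.

Put $F(x)=\lambda_1\bigl((3-x^2)/2\bigr)$ and $f=F'$. Condition (d) holds with $G=x^2/2$. For the integral $H$ given by Lemma \ref{convex}, the level $H=3/2$ is a periodic orbit with turning points $\pm\sqrt3$.

Let $n=n_k$ with $k\geq2$, and suppose that some $\hat f$ as in the statement has a Lagrangian of degree at most $n$. Let $\hat F$ be the primitive of $\hat f$ with $\hat F(\sqrt3)=F(\sqrt3)$. On $[0,1]$ put $\lambda_2(\tau)=\hat F(\sqrt{3-2\tau})$, and let $\gamma_2$ be its slit. Then $\lambda_2(0)=\lambda_1(0)$, $|\lambda_2'-\lambda_1'|\le\ep_n$ and $|\lambda_2'|\le1/2$.

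\emph{The slit $\gamma_2$ is algebraic.} Over $1\le x\le\sqrt3$ write the energy as $P(\tau,y)$, with $\tau=(3-x^2)/2$ and $y=v+\hat F$. Being a polynomial in $y$, it is constant along the complex solutions of (\ref{Loe}) driven by $\lambda_2$ as well as the real ones. So $P(0,\cdot)$ is not constant, and
\[
P(0,\gamma_2(\sigma))=P(\sigma,\lambda_2(\sigma))\in\R .
\]
Since $\gamma_2$ is an analytic arc, some irreducible real factor $Q(\re z,\im z)$ of $\im P(0,z)$ vanishes on all of it. Its degree is at most $n$.

\emph{The two slits are close} (compare \cite{Wong}). Fix $\sigma\in(0,1]$. Let $y_j$ be the solution driven by $\lambda_j$ that starts at $\gamma_j(\sigma)$, and put $Z_j(s)=(y_j-\lambda_j)(\sigma-s)$. Then
\[
Z_j'=-1/Z_j+\lambda_j'(\sigma-s),\qquad Z_j(s)\sim i\sqrt{2s}\quad(s\to0).
\]
The real part of this equation gives $|\re Z_j|\le s/2$. As long as $|\re Z_j|<\im Z_j$, the imaginary part gives $((\im Z_j)^2)'\ge1$, so that $\im Z_j\ge\sqrt s>s/2$. The inequality $|\re Z_j|<\im Z_j$ therefore persists on $(0,\sigma]$, and it implies $\re\bigl(1/(Z_1Z_2)\bigr)<0$. The difference $D=Z_1-Z_2$ satisfies
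\[
D'=\frac{D}{Z_1Z_2}+(\lambda_1'-\lambda_2')(\sigma-s),\qquad D(0)=0,
\]
so $|D(s)|\le\ep_ns$. At $s=\sigma$ we obtain $|\gamma_1(\sigma)-\gamma_2(\sigma)|\le\ep_n$.

\emph{Counting intersections.} Put $\Delta(z)=\re z-\xi_{k-1}(\im z)$. On $\gamma_1$ it equals $\xi(s)-\xi_{k-1}(s)$. At the points $s=\cos(j\pi/N_k)$, $0\le j\le N_k/2$, these values alternate in sign and have modulus at least $\frac12\delta14^{-N_k}$. By Cauchy's estimate $|\xi_{k-1}'|\le1$ on $[0,2]$, so passing from $\gamma_1$ to $\gamma_2$ changes $\Delta$ by at most $2\ep_n$. By (\ref{nk}), $\Delta$ changes sign at least $N_k/2=2nN_{k-1}$ times along the simple curve $\gamma_2$.

The polynomial $Q(\xi_{k-1}(s),s)$ thus has at least $2nN_{k-1}$ zeros. Its degree is at most $nN_{k-1}$, so it vanishes identically. Then $\Delta$ divides $Q$, and by irreducibility $Q$ is a constant multiple of $\Delta$. Hence $\Delta=0$ on all of $\gamma_2$, which contradicts the changes of sign.
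\end{pf}

\section{Periodic ground states and broken time translation symmetry}

\begin{pf}[Proof of Theorem \ref{main}]
Clearly (b) implies (a), and (f) implies (e). By Lemma \ref{nec}, each of (a) and (e) implies (c). Lemma \ref{glob} and the criterion of Cherkas show that (c) and (d) are equivalent. It remains to deduce (b) and (f) from them.

By Lemma \ref{glob}, $G<G(a)=G(b)$ on $(a,b)$. Since $g(a)<0<g(b)$, we may shrink $J$ so that $G>G(a)$ on $J\setminus[a,b]$. Let $H$ be any first integral of the form (\ref{H}) with $\cH$ admissible, and put $c=H(a,0)$.

By the properties listed after (\ref{H}), the level $H=c$ has no point over $J\setminus[a,b]$. It has the points $(a,0)$ and $(b,0)$ over the ends, and two points, with $v>0$ and $v<0$, over each $x\in(a,b)$. It is a closed invariant curve without equilibria, hence a periodic orbit. By Lemma \ref{inv},
\begin{equation}\label{sq}
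E=(H-c)^2
\end{equation}
is the energy of a Lagrangian, and it is minimal exactly on this orbit.

For (b), cut $\Phi$ off outside a neighbourhood of $G(J)$ and take $\cH$ from Lemma \ref{convex}. The orbit passes through $(a,0)$, so it is $\cO$.

For (f), apply Theorem \ref{dense} with $I=G(J)$ and $m=\lfloor(n-4)/8\rfloor$, and put
\[
f_n=\mu g\,\Phi_m'(G).
\]
A primitive of $\mu f_n$ is $\Phi_m\circ G$, so the construction applies to the equation with coefficients $h,f_n,g$ and the function $\cH_m$. The energy (\ref{sq}) has degree at most $8m+4\le n$. Since $f=\mu g\,\Phi'(G)$, the estimates hold with $\rho^{1/8}$ in place of $\rho$.

The last assertion is Lemma \ref{branch}, applied at any point of the ground state with $v\ne0$.
\end{pf}

For the energy (\ref{sq}) the multiplier is $M=2(H-c)\mu^2\cH_u$. Over each $x\in(a,b)$ it has the signs $+,-,+$ as $v$ increases. The Hamiltonian therefore has three branches, which join along the ground state.

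As in \cite{SW1}, the Euler--Lagrange equation degenerates on the ground state, where $M=0$. Its $C^2$ solutions conserve $H$, so they satisfy (\ref{L}) off the ground state and wherever $\dot x\ne0$. By continuity a moving solution has $\ddot x=-g\ne0$ at $a$ and $b$, so it cannot stop there. The degeneracy thus adds only the constants $x\equiv a$ and $x\equiv b$, which are not orbits of (\ref{L}).

When $f\equiv0$ the energy (\ref{sq}) may be taken quartic. Damping forces a higher degree.

\begin{prop}\label{six}
If $f\not\equiv0$, a Lagrangian polynomial in $v$ with a nonconstant periodic ground state has degree at least six. There is an equation with $f\not\equiv0$ and a Lagrangian of degree six whose energy is minimal exactly on one periodic orbit.
\end{prop}

\begin{pf}
By (\ref{FI}), the leading coefficient of $E$ as a polynomial in $y$ is a constant $c_0\ne0$. Since $E$ is bounded below, its degree is even. Over $(a,b)$ the polynomial $E-\min E$ has two double roots. If the degree is less than six, then $E-\min E=c_0q^2$ with $q=y^2+q_1(x)y+q_2(x)$, and $q$ also satisfies (\ref{FI}). Comparing coefficients gives
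\[
q_1'=0,\qquad q_2'=2G',\qquad(2F+q_1)G'=0 .
\]
So $F$ is constant and $f\equiv0$.

For the example let $\cH=q^2r$, where $q$ and $r$ are monic quadratics in $y$ depending on $u$. The equation $\cH_y=(y-\Phi)\cH_u$ holds if $\Phi$ is a root of $S=2q_yr+qr_y$ and
\begin{equation}\label{ode}
2q_ur+qr_u=\frac{S}{y-\Phi}.
\end{equation}
At $u=0$ take $q=y^2$ and $r=y^2+y+1$, so that $S=y(6y^2+5y+4)$. For nearby $q,r$ let $\Phi$ be the simple root of $S$ near $0$. As $q$ and $r$ are coprime, (\ref{ode}) determines the linear polynomials $q_u$ and $r_u$ uniquely. It is thus an analytic differential equation for $(q,r)$ and has a local solution. At $u=0$ we find
\[
q_u=2+\tfrac12y,\qquad r_u=1-y,\qquad\Phi'=-\tfrac34 .
\]
The discriminant of $q$ is $-8u+O(u^2)$, while $r>0$ and $q(u,\Phi(u))=2u+O(u^2)$.

Now take $h=0$, $g=x$, $G=(x^2-b^2)/2$ and $F=\Phi\circ G$ on $J=[-2b,2b]$, with $b>0$ small. Then $f=x\Phi'(G)\not\equiv0$. The energy $q^2r$ is nonnegative and vanishes exactly on the oval $q=0$ over $[-b,b]$. This oval avoids the equilibrium, so it is a periodic orbit.
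\end{pf}

\noindent\textit{Example 1}\\
The equation $\ddot x+x\dot x+x-x^3=0$ illustrates branching in \cite{GG}. Here $G=F-F^2$, so $\Phi(u)=\frac12(1-\sqrt{1-4u})$. Every orbit with turning points $\pm b$, $0<b<1$, is therefore the only ground state of some Lagrangian. The same holds for every $b>0$ for $\ddot x+x^3\dot x+x=0$, where $F=G^2$ and the Chiellini condition fails. The van der Pol equation violates (c). Its cycle is never a ground state, and the equation is not even a limit of Lagrangian equations over the range of the cycle.

\medskip

\noindent\textit{Example 2}\\
Let $k\ne0$ and $w=1+x^2$, and consider
\[
\ddot x-\frac{3kx}{w^{5/2}}\,\dot x+x+\frac{9k^2x}{4w^4}=0 .
\]
Here $F=kw^{-3/2}$ and $g/f=-w^{5/2}/(3k)-3F/4$, so the Chiellini condition fails. With $z=v+3F/2$ put
\[
H=(z^2+w)^2-2Fz\,(z^2+3w).
\]
Using $2wF'=-3Fw'$ one finds
\[
H_v=4v\,(z^2+w),\qquad H_x=4(z^2+w)(fv+g).
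\]
Thus $H$ is the energy of a strictly convex quartic Lagrangian on the whole plane. The function $H(x,0)$ is even and increases to $+\infty$ with $|x|$. For every $c>H(0,0)$, therefore, $(H-c)^2$ is the energy of a Lagrangian of degree eight on $\R^2$ whose only ground state is the periodic orbit $H=c$.

\section{Conclusion}

For analytic Li\'enard equations with simple equilibria, a periodic orbit can be a ground state precisely when $F$ is an analytic function of $G$ over it. Neither the absence of damping nor the Chiellini condition is needed. Lagrangians polynomial in the velocity approximate all such equations and no others. They do so at an exponential rate, which cannot be improved in general.

These statements concern Lagrangians defined on a whole strip over the orbit, and the energy is that of the chosen Lagrangian. We have not treated multiple zeros of $g$ or the quantization of the branched Hamiltonians.

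\end{document}
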